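\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{There is no strongly perfect lattice\\ in dimension 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minimal vectors of a 15-dimensional lattice never form a spherical 4-design.
\end{abstract}

\section{Introduction.}

By a theorem of Voronoi, the locally densest lattices are those that are perfect and eutactic (see \cite{Martinet}). They are very numerous: dimension 9 alone has more than seven million of them \cite{DvW}. Venkov \cite{Venkov} singled out a much smaller class, the strongly perfect lattices, whose minimal vectors form a spherical 4-design. It contains $E_8$, the Coxeter-Todd lattice and the Leech lattice.

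The strongly perfect lattices of dimension at most 11 were determined in \cite{Venkov} and \cite{dim10}. Nebe and Venkov \cite{dim12} then proved that the Coxeter-Todd lattice is the only one in dimension 12. The sequels to their paper classify the lattices $\Lambda$ for which both $\Lambda$ and its dual $\Lambda^*$ are strongly perfect. This was done by Nebe, Nossek and Venkov \cite{dim1315} in dimensions 13 and 15, where there are none, by Nebe and Venkov \cite{dim14} in dimension 14, and by Hu and Nebe \cite{dim16} in dimension 16. The hypothesis on $\Lambda^*$ serves to bound the level of $\Lambda$. It is not automatic, as an example in dimension 21 shows (see \cite{dim16}).

Here we remove this hypothesis in dimension 15.

\vspace{.4cm}
\noindent{\bf Theorem.} (see Theorem \ref{main})
{\it There is no strongly perfect lattice of dimension $15$.}
\vspace{.4cm}

Let $2s$ be the kissing number of such a lattice. The integrality arguments of \cite{dim12}, together with one application of Poisson summation, leave only $s=765$, $1020$ and $1530$. For $s=765$ we adapt the gluing construction by which Nebe and Venkov excluded $s=252$ in dimension 12. For $s=1020$ a vector valued theta series must vanish. This arranges the minimal vectors in regular tetrahedra, and a count gives a contradiction. For $s=1530$ the dual lattice has no norm strictly between 6 and 9. Its short vectors then form almost orthogonal root systems, and there are fewer of them than Poisson summation demands.

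The argument needs no computer search of its own, but it quotes computer assisted bounds from \cite{MV} and from the recent preprints \cite{DvW} and \cite{Zub}. We make no claim about dimensions 13 and 14.

\section{Some general equations and bounds.}

\subsection{Notation and quoted results.}\label{quoted}

The norm of a vector is $N(v):=(v,v)$, and $\det(L)$ is the Gram determinant of a lattice $L$. Put $H_n:=\gamma_n^{n/2}$, where $\gamma_n$ is the Hermite constant. Thus an $n$-dimensional lattice of minimum at least 1 has determinant at least $H_n^{-2}$.

Dutour Sikiri\'c and van Woerden \cite[Corollary 1]{DvW} proved $\gamma_9=2$, and Mordell's inequality (see \cite{Martinet}) gives $\gamma_{10}\le\gamma_9^{9/8}$. By Zubrilina \cite[Table 1]{Zub}, lattice packings in dimensions 11 and 15 have density at most $0.0949892088$ and $0.0256118267$. Hence
\begin{equation}\label{H}
H_9=2^{9/2},\qquad H_{10}<49.36,\qquad H_{11}<103.26,\qquad H_{15}<2201 .
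\end{equation}
The kissing number in dimension 15 is at most $4866$, by \cite{MV}.

We also use Rankin's bounds \cite{Rankin}. There are at most $n+1$ unit vectors in $\R^n$ with pairwise negative scalar products. There are at most $2n$ with pairwise nonpositive scalar products, and equality holds only for an orthonormal basis and its negative.

\subsection{Designs and strongly perfect lattices.}

From now on $\Lambda$ is a strongly perfect lattice of dimension 15 and minimum $m$. Let $X$ contain one vector from each pair $\pm x$ of minimal vectors, and put $s:=|X|\le2433$ and $\Gamma:=\Lambda^*$. The design property says (see \cite{Venkov}, \cite[Section 2.2]{dim12}) that for all $\alpha,\beta\in\R^{15}$
\begin{align}
\sum_{x\in X}(x,\alpha)^2&=\frac{sm}{15}N(\alpha),\tag{D2}\\
\sum_{x\in X}(x,\alpha)^2(x,\beta)^2&=\frac{sm^2}{255}\bigl(2(\alpha,\beta)^2+N(\alpha)N(\beta)\bigr).\tag{D22}
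\end{align}
Unless stated otherwise we take $m=1$. In this scaling put $d:=\det(\Gamma)$, so that $\sqrt d<2201$. For $\alpha\in\Gamma$ the numbers $sN(\alpha)/15$ and
$$\varphi(\alpha):=\sum_{x\in X}\frac{(x,\alpha)^4-(x,\alpha)^2}{12}=\frac{sN(\alpha)(3N(\alpha)-17)}{3060}$$
are nonnegative integers. Polarizing, we also get
\begin{equation}\label{cubic}
\frac{s(3N(\alpha)-17)}{1530}\,\alpha=\sum_{x\in X}\frac{(x,\alpha)^3-(x,\alpha)}{6}\,x\in\Lambda .
\end{equation}
In particular $r:=\min(\Gamma)\ge\frac{17}3$. One calls $\Lambda$ \emph{of minimal type} if $r=\frac{17}3$.

Let $N_2(\alpha)$ be the set of minimal vectors $x$ of $\Lambda$ with $(x,\alpha)=2$. Parts (a) and (b) of the next lemma are known (see \cite[Section 2.2]{dim12} and \cite[Section 3]{dim16}). Part (c) is an elementary three-point bound in the spirit of \cite{BaVa}.

\begin{lemma}\label{n2}
Let $\alpha\in\Gamma$ have norm $N$ with $0<N<9$, and put $k:=\varphi(\alpha)$. Then $|N_2(\alpha)|=k\ne1$, and the following hold.
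\begin{itemize}
\item[(a)] If $N<8$, then $k\le15$ and $k\le N/(8-N)$.
\item[(b)] If $N=8$, then $k\le28$. If $k=28$, then $N_2(\alpha)=\{e_1\pm e_i\mid 2\le i\le15\}$ for an orthogonal basis $(e_i)$ of vectors of norm $\frac12$.
\item[(c)] If $k\ge15$ and $\lambda:=\frac12+k(\frac12-\frac4N)$, then $\frac{11}8(k-15)\le\lambda^3-3\lambda+28$.
\end{itemize}
\end{lemma}

\begin{proof}
As $|(x,\alpha)|\le2$ on $X$, we have $N_2(\alpha)=\{x_1,\dots,x_k\}$. By \eqref{cubic} the vectors $z_i:=x_i-\frac2N\alpha\in\alpha^\perp$ sum to zero. They have norm $1-\frac4N>0$, so $k\neq1$, and $(z_i,z_j)\le\frac12-\frac4N$ for $i\ne j$. Now (a) and (b) follow from Rankin's bounds and from $(z_1,\sum z_i)=0$.

For (c) let $M$ be the matrix with zero diagonal and entries $\frac12-(x_i,x_j)\ge0$ elsewhere. Then $M=\frac12I+(\frac12-\frac4N)J-Z$, where $J$ is the all-one matrix and $Z$ is the Gram matrix of the $z_i$. Here $ZJ=0$ and $Z$ has rank at most 14. So the eigenvalues of $M$ are $\lambda$, then $\frac12$ taken $k-15$ times, and 14 numbers $y\le\frac12$ whose sum is $-\lambda-\frac{k-15}2$. Since $y^3\le3y+2$ for $y\le2$,
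$$0\le\operatorname{tr}(M^3)\le\lambda^3+\tfrac18(k-15)-3\lambda-\tfrac32(k-15)+28.\qedhere$$
\end{proof}

\subsection{Some facts on lattices.}

The first lemma is a variant of \cite[Lemmas 2.8 and 2.9]{dim12}.

\begin{lemma}\label{index}
Let $Q:\Gamma\to\Z$ be a quadratic form and $b(\alpha,\beta):=Q(\alpha+\beta)-Q(\alpha)-Q(\beta)$.
\begin{itemize}
\item[(a)] If $Q$ misses a nonzero residue modulo $3$, then $Q\equiv\pm\chi^2\pmod 3$ for a homomorphism $\chi:\Gamma\to\Z/3\Z$.
\item[(b)] If the values of $Q$ modulo $4$ lie in $\{0,1\}$ or in $\{0,3\}$, then $Q$ modulo $2$ is a homomorphism with kernel $\{\alpha\mid Q(\alpha)\in4\Z\}$.
\item[(c)] If $b(\alpha,\beta)$ is even whenever $Q(\alpha)$ is even, then $\{\alpha\mid Q(\alpha)\in2\Z\}$ is a sublattice of index at most $4$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A form of rank at least 2 over $\F_3$ represents both $1$ and $-1$.
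(b) Since $Q(\alpha+2\beta)\equiv Q(\alpha)+2b(\alpha,\beta)\pmod4$, all values of $b$ are even.
(c) The set is a sublattice, and $Q$ induces an anisotropic form over $\F_2$ on the quotient. Such a form has dimension at most 2.
\end{proof}

\begin{lemma}\label{hermite}
(a) Let $\Gamma'\le\Gamma$ have index at most $h$, and suppose that all its norms lie in $c\Z$, where $c>0$. Then $\min(\Gamma')$ and $c$ are bounded as follows.
$$\begin{array}{|c|c|c|c|c|c|}\hline
h&1&2&3&4&6\\\hline
\min(\Gamma')<&7.79&8.55&9.02&9.37&9.89\\\hline
c<&5.59&6.13&6.47&6.72&7.09\\\hline
\end{array}$$
(b) If $K\le\Gamma$ has rank $k<15$, then $\sqrt d\le H_{15-k}\sqrt{\det(K)}$.
\end{lemma}

\begin{proof}
(a) We have $\min(\Gamma')\le\gamma_{15}(h^2d)^{1/15}$. Also $(c/2)^{15}\le h^2d$, because $\sqrt{2/c}\,\Gamma'$ is even. Now use \eqref{H}.
(b) This is Mordell's argument: $\Lambda\cap K^\perp$ has rank $15-k$, minimum at least 1 and determinant at most $\det(K)/d$.
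\end{proof}

The method of Cohn and Elkies \cite{CE} gives a lower bound for the number of short vectors of $\Gamma$. Put
$$p(t):=(19-t)(t-34)^2(t^4-t^3+131t^2+435t+2963),\qquad F(u):=\frac{p(19u)}{p(0)}e^{-19u/2}.$$
Then $p(0)=65079332$ and $p(t)\le0$ for $t\ge19$. We shall need the values
\begin{equation}\label{Fvalues}
F(\tfrac12)<0.02,\qquad F(\tfrac23)<F(\tfrac{17}{27})<0.00606 .
\end{equation}

\begin{lemma}\label{poisson}
For every $T>0$,
$$1+\sum_{\alpha\in\Gamma,\ 0<N(\alpha)<T}F\Bigl(\frac{N(\alpha)}T\Bigr)\ \ge\ \frac{3585}{\sqrt d}\Bigl(\frac T9\Bigr)^{15/2}.$$
\end{lemma}

\begin{proof}
Write $t=2\pi N(x)$ for $x\in\R^{15}$. The Fourier transform of $p(t)e^{-t/2}$ is $\hat p(t)e^{-t/2}$, where $p\mapsto\hat p$ is the linear map
$$t^k\longmapsto\sum_{i=0}^k\binom ki(-t)^i\prod_{j=i}^{k-1}(15+2j).$$
This gives
\begin{align*}
\hat p(t)={}&t^7-101t^6+3641t^5-55591t^4+372009t^3\\
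&-2689144t^2+23198251t+65378192\\
={}&(t-19)^2g(t)+828(t-19)+13214,
\end{align*}
where
\begin{align*}
g(t)&=t^5-63t^4+886t^3+820t^2+83323t+181110\\
&=(t-34)^2(t^3+5t^2+70t-200)-11197(t-34)+31612 .
\end{align*}
We have $g(t)>30000$ for all $t\ge0$. For $t\le3$ use the first expression. For $t\geq3$ use the second, in which the cubic factor is positive, and is at least $47264$ once $t\ge34$. Hence $\hat p(t)>0$ for $t\ge0$.

Apply Poisson summation to $x\mapsto F(N(x)/T)$ on $\Gamma$. Discard the nonpositive terms with $N(\alpha)\ge T$ on one side and the terms of all nonzero vectors of $\Lambda$ on the other. The claim follows from $(18\pi/19)^{15/2}\,\hat p(0)/p(0)>3585$.
\end{proof}

\section{Dimension 15.}

The rest of the paper is the proof of the following result.

\begin{theorem}\label{main}
There is no strongly perfect lattice of dimension $15$.
\end{theorem}

\subsection{Kissing numbers.}

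\begin{proposition}\label{general}
If $\Lambda$ is not of minimal type, then $s\in\{765,1020,1530\}$.
\end{proposition}

\begin{proof}
We have $\frac{17}3<r<7.79$ by Lemma \ref{hermite}. By Lemma \ref{n2} the integer $k=sr(3r-17)/3060$ satisfies $2\le k\le\min\{15,\frac r{8-r}\}$. If $17\nmid s$, then 17 divides the numerator of $r$, and hence divides $k$. So $s=17\sigma$ with $\sigma\le143$. Write $3r=a/q$ in lowest terms. Then
$$17<\frac aq<23.37,\qquad 45\mid\sigma a,\qquad k=\frac{\sigma a(a-17q)}{540q^2}.$$

Let $q=1$. For $a=19$, $22$, $23$ the number $k$ is a multiple of $19$, $55$, $23$ respectively, which is too large. For $a=18$ we get $k=\sigma/30\in\{2,3\}$. For $a=20$ we get $k=\sigma/9\in\{2,3,4,5\}$. For $a=21$ we get $k=7\sigma/45=7$.

Let $q>1$. Since $q$ is prime to $a(a-17q)$, either $q\in\{2,4\}$ and $4q^2\mid\sigma$, or $(q,\sigma)$ is one of $(5,125)$, $(7,49)$, $(7,98)$, $(11,121)$. In all these cases $9\nmid\sigma$, so $3\mid a$, and therefore $135\mid\sigma a$. This leaves $a/q=\frac{45}2$, $\frac{108}5$, $\frac{135}7$, with $k=\frac{11\sigma}{48}$, $23$, $\frac{4\sigma}{49}$. The bound on $k$ forces $\sigma\in\{48,49\}$.

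It remains to exclude $s=306,459,612,816,833$. We examine the integrality of $sN(\alpha)/15$ and $\varphi(\alpha)$ one prime at a time. For $s=816$ and $s=833$ all norms of $\Gamma$ lie in $\frac{15}2\Z$ and $\frac{45}7\Z$ respectively, contrary to Lemma \ref{hermite}. In the other three cases $N=\frac53Q$ with $Q$ integer valued, and $\varphi=sQ(5Q-17)/1836$. If $s=459$, then $Q\equiv0,1\pmod4$, and Lemma \ref{index} gives a sublattice of index at most 2 with norms in $\frac{20}3\Z$. If $s=306$ or $612$, then $Q\equiv0,1\pmod3$, and we get a sublattice of index at most 3 with norms in $5\Z$, hence of minimum at least 10. Both contradict Lemma \ref{hermite}.
\end{proof}

\subsection{Lattices of minimal type.}

\begin{proposition}\label{minimal}
If $\Lambda$ is of minimal type, then $s\in\{765,1530,2160\}$.
\end{proposition}

\begin{proof}
Since $sr/15\in\Z$, we have $s=45t$ with $t\le54$. We must exclude all $t\notin\{17,34,48\}$.

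If $t=51$, put $Q:=3N$. Then $\varphi=Q(Q-17)/4$, so $Q$ is integer valued and $Q\equiv0,1\pmod4$. The values $Q=20,24$ give $\varphi=15,42$ and are excluded by Lemma \ref{n2}. So $\Gamma$ has a sublattice of index at most 2 and minimum at least $\frac{28}3$, contrary to Lemma \ref{hermite}.

Now let $17\nmid t$. With $N':=3N/17$ we have $\varphi=17tN'(N'-1)/12$. Hence $N'=Q/q$ with $Q$ integer valued, where $q=2$ if $16\mid t$, $q=3$ if $27\mid t$, $q=5$ if $25\mid t$, $q=7$ if $t=49$, and $q=1$ otherwise. Thus
$$N=\frac{17Q}{3q},\qquad\varphi=\frac{17t\,Q(Q-q)}{12q^2}.$$
Lemma \ref{index} gives a sublattice $\Gamma'$ of index at most $h$ with norms in $c\Z$:
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
&q=1&t=16,32&t=27&t=49&t=25,50&t=54\\\hline
\text{part used}&\text{none}&\text{(a)}&\text{(b)}&\text{(a), (b)}&\text{(a)}&\text{(c)}\\\hline
h&1&3&2&6&3&4\\\hline
c&17/3&17/2&68/9&68/7&17/5&34/9\\\hline
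\end{array}$$
For $t=54$ the hypothesis of (c) holds because \eqref{cubic} gives $\frac{17}2(Q(\alpha)-3)b(\alpha,\beta)\in\Z$.

The first four columns contradict the bound on $c$ in Lemma \ref{hermite}. In the last two, a vector of norm $2c$ would have $\varphi\ge\frac{17}2$ and $\varphi=34$ respectively, contrary to Lemma \ref{n2}(a). As $c<r$, we get $\min(\Gamma')\ge3c>10$, which also contradicts Lemma \ref{hermite}.
\end{proof}

\begin{lemma}\label{2160}
$s\ne2160$.
\end{lemma}

\begin{proof}
Suppose $s=2160$. We have just seen that the norms of $\Gamma$ lie in $\frac{17}6\Z$. The norm $\frac{17}2$ is excluded by Lemma \ref{n2}(c), with $k=51$ and $\lambda=2$. So the set $\Sigma$ of nonzero vectors of norm less than $T:=\frac{34}3$ consists of vectors of norm $\frac{17}3$, with scalar products in $\frac{17}6\Z$. It is a rescaled simply laced root system of rank at most 15.

Lemma \ref{poisson} and \eqref{Fvalues} give $1+0.02\,|\Sigma|>20190/\sqrt d$. Hence $|\Sigma|>408$, so $\Sigma$ has type $D_{15}$ and $|\Sigma|=420$. A subsystem $A_4$ spans a lattice of determinant less than $405$, so $\sqrt d<2079$ by Lemma \ref{hermite}(b). The same inequality now gives $|\Sigma|>435$, a contradiction.
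\end{proof}

\subsection{Summary.}

By Propositions \ref{general} and \ref{minimal} and Lemma \ref{2160}, we have $s\in\{765,1020,1530\}$. Each of the next three sections excludes one value, with no assumption on $r$.

\subsection{The case $s=765$.}

\begin{theorem}\label{765}
There is no strongly perfect lattice of dimension $15$ with $s=765$.
\end{theorem}

Suppose $s=765$ and put $Q:=3N$. Then $\varphi=Q(Q-17)/12$, so $Q$ is integer valued, $Q\equiv0,1\pmod4$ and $Q\equiv0,2\pmod3$. By Lemma \ref{index} there is a homomorphism $\chi:\Gamma\to\Z/6\Z$ with $Q\equiv5\chi^2\pmod{12}$. Its kernel $\Gamma_0$ has norms in $4\Z$, hence minimum 8 by Lemma \ref{hermite}.

For the rest of this section we rescale to $m=2$. Then
$$N(\alpha)\equiv\tfrac56\chi(\alpha)^2\pmod{2\Z}\quad(\alpha\in\Gamma),\qquad\det(\Gamma)=2^{-15}d<148 .$$
So $\Gamma_0$ is an even lattice of minimum 4, and polarization gives $\Gamma_0\subset\Lambda$.

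Fix $\gamma\in\Gamma_0$ of norm 4. The set $N_2(\gamma)$ has 14 elements and is stable under $x\mapsto\gamma-x$. The vectors $x-\gamma/2$ have norm 1 and nonpositive scalar products. Hence there are orthonormal vectors $e_1=\gamma/2,e_2,\dots,e_8$ with
$$N_2(\gamma)=\{e_1\pm e_i\mid2\le i\le8\}.$$
These vectors generate a root lattice $D=D(\gamma)\subset\Lambda$ of type $D_8$. Let $x\mapsto\bar x$ be the orthogonal projection onto $\R D$. By (D2) and (D22),
\begin{equation}\label{D8}
\sum_{x\in X}N(\bar x)=816,\qquad\sum_{x\in X}N(\bar x)^2=960 .
\end{equation}

\begin{lemma}\label{outside}
Let $x\notin D$ be a minimal vector of $\Lambda$. Then $N(\bar x)<2$. If $\bar x\in D^*$, then $\bar x=0$.
\end{lemma}

\begin{proof}
The coordinates $y_i=(x,e_i)$ satisfy $|y_i|+|y_j|\le1$ for $i\ne j$. So $N(\bar x)=2$ only if all $y_i=\pm\frac12$. In that case $x$ and $D$ generate $E_8$. Removing its 120 pairs of roots from \eqref{D8} leaves 645 vectors, with sums 576 and 480. As $576^2>645\cdot480$, this contradicts the Cauchy-Schwarz inequality.

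The only other nonzero possibility in $D^*$ is $\bar x=\pm e_i$. Then $x-\bar x+e_1$ would be an element of $N_2(\gamma)$ outside $D$.
\end{proof}

\begin{lemma}\label{sixteen}
The group $A:=D/(D\cap\Gamma_0)$ has order at least $16$.
\end{lemma}

\begin{proof}
Let $a_i\in A$ be the class of $e_i-e_1$, for $2\le i\le8$. Since $\Gamma_0$ contains $2e_1$ and no vector of norm 2, the $a_i$ are nonzero and distinct up to sign. Replacing $e_i$ by $-e_i$ replaces $a_i$ by $-a_i$. With $A[2]:=\{a\mid 2a=0\}$ we get $|A|+|A[2]|\ge16$. If $|A|<16$, then $A$ is one of
$$(\Z/2\Z)^3,\qquad\Z/2\Z\times\Z/6\Z,\qquad\Z/14\Z,\qquad\Z/15\Z,$$
and every nonzero element of $A$ is some $\pm a_i$.

In the first case $D\cap\Gamma_0$ is the preimage in $\Z^8$ of the extended Hamming code, so it is isometric to $\sqrt2E_8$. Every $\bar x$ lies in its dual and therefore has integral norm. By Lemma \ref{outside}, $N(\bar x)\in\{0,1\}$ for $x\in X\setminus D$. But on $X\setminus D$ the two sums in \eqref{D8} are 704 and 736, a contradiction.

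In the other cases $A$ has generators $a,a'$ such that $a$, $a'$, $a+a'$ are nonzero and distinct up to sign. We may assume that $a_2=a$, $a_3=a'$ and $a_4=-a-a'$. Then $\gamma':=e_1+e_2+e_3+e_4\in\Gamma_0$. The set $N_2(\gamma')\cap D$ consists of the six vectors $e_i+e_j$ with $i<j\le4$, and their classes generate $A$. Hence $D\subset D(\gamma')+\Gamma_0$, and the latter lattice is even. So each of the other eight vectors $x\in N_2(\gamma')$ has $0\ne\bar x\in D^*$. This contradicts Lemma \ref{outside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{765}]
We glue as in \cite[Section 3.5]{dim12}. Put $V:=\R\Lambda$ and let $R:=A_1\perp A_2$ lie in a space orthogonal to $V$. The group $R^*/R\cong\Z/6\Z$ is generated by a vector $g$ of norm $\frac76$. So
$$\tilde\Gamma:=\{\alpha+v\mid\alpha\in\Gamma,\ v\in\chi(\alpha)g+R\}$$
is an even lattice of dimension 18 and determinant $6\det(\Gamma)$, with $\tilde\Gamma\cap V=\Gamma_0$. The lattice $M:=\tilde\Gamma+D$ is even as well, and
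$$M^*\cap V\subset\Lambda,\qquad\det(M)<\frac{6\cdot148}{16^2}<4 .$$
There are exactly six even lattices of dimension 18 and determinant less than 4 (see \cite[Section 3.5]{dim12}). They have determinant 3 and root systems
$$E_7D_{10},\quad E_8^2A_2,\quad D_{16}A_2,\quad A_{17},\quad E_6^3,\quad A_{11}D_7 .$$

By Lemma \ref{outside} the roots of $D$ form an irreducible component of the root system of $M\cap V=M\cap R^\perp$. The last three systems contain no $D_8$. In $E_8^2A_2$ the component containing $D$ would be $E_8$, and in $D_{16}A_2$ it would be $D_j$ with $j\ge11$. So $M$ has root system $E_7D_{10}$, of rank 17.

Let $P$ be the intersection of $M$ with the real span of its roots. As $\det(M)$ is odd and $P$ has corank 1, the 2-part of $P^*/P$ is cyclic. The discriminant group of $E_7\perp D_{10}$ is $(\Z/2\Z)^3$, so $P$ is a proper overlattice of it and $\det(P)=2$. Therefore $M^*\cap P^\perp$ is generated by a vector of norm $\det(P)/\det(M)=\frac23$. This vector is orthogonal to $R$, so it lies in $\Lambda$. This contradicts $m=2$.
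\end{proof}

\subsection{The case $s=1020$.}

\begin{theorem}\label{1020}
There is no strongly perfect lattice of dimension $15$ with $s=1020$.
\end{theorem}

Suppose $s=1020$. Then $68N$ and $\varphi=N(3N-17)/3$ are integral on $\Gamma$, so all norms lie in $3\Z$. In this section we rescale to $m=\frac32$. Then $\Gamma\subset\Lambda$ is an even lattice of minimum at least 4, and $|N_2(\alpha)|=2$ for each $\alpha\in\Gamma$ of norm 4.

The next lemma applies Venkov's method of theta series with harmonic coefficients \cite{Venkov} to all classes of $\Lambda/\Gamma$ at once. No bound on the level is needed.

\begin{lemma}\label{tetra}
Let $x$ be a minimal vector of $\Lambda$. Then $x+\Gamma$ contains exactly four minimal vectors. They sum to zero and have mutual scalar products $-\frac12$.
\end{lemma}

\begin{proof}
For $C\in\Lambda/\Gamma$ and $\tau$ in the upper half plane put
$$\theta_C(\tau):=\sum_{y\in C}e^{\pi i\tau N(y)}\,y\ \in\mathbb{C}^{15}.$$
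As $\Gamma$ is even, $\theta_C(\tau+1)$ is $\theta_C(\tau)$ times a root of unity. By Poisson summation, the family $(\theta_C(-1/\tau))_C$ is $\tau^{17/2}$ times the image of $(\theta_C(\tau))_C$ under a unitary map, namely a multiple of the finite Fourier transform on $\Lambda/\Gamma$. So, with Dedekind's function $\eta$, the subharmonic function
$$|\eta(\tau)|^{-34}\sum_C\|\theta_C(\tau)\|^2$$
is invariant under $SL_2(\Z)$. It tends to 0 as $\operatorname{Im}\tau\to\infty$, because $\frac m2=\frac34>\frac{17}{24}$. Hence it attains its maximum, and it vanishes identically by the maximum principle. In particular the minimal vectors in $x+\Gamma$ sum to zero.

Two distinct ones differ by a vector of norm 4 or 6, so they have scalar product $-\frac12$ or are opposite. In the latter case $2x\in\Gamma$, so $(x,y)\in\{0,\pm\frac12\}$ for all $y\in X\setminus\{\pm x\}$. By (D2) and (D22), the sums of $(x,y)^2$ and $(x,y)^4$ over these $y$ are $\frac{603}4$ and $\frac{891}{16}$. Their ratio is not 4, so this case does not occur. The lemma follows.
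\end{proof}

\begin{proof}[Proof of Theorem \ref{1020}]
Fix four vectors $x_1,\dots,x_4$ as in Lemma \ref{tetra}, spanning a 3-dimensional space $U$. Let $y\neq\pm x_i$ be a minimal vector. The four numbers $(y,x_i)$ are congruent modulo $\Z$, sum to zero and have absolute value at most $\frac34$. Up to sign and order they are
$$(0,0,0,0),\qquad(\tfrac34,-\tfrac14,-\tfrac14,-\tfrac14)\qquad\text{or}\qquad(\tfrac12,\tfrac12,-\tfrac12,-\tfrac12).$$
Let $n$ and $n'$ count the $y\in X$ of the second and third kind. Summing (D2) and (D22) over $\alpha=\beta=x_i$ gives
$$\tfrac34n+n'=600,\qquad\tfrac{21}{64}n+\tfrac14n'=222,$$
so $n'=216$. The projection to $U$ of a vector of the third kind is one of the six vectors $(x_i+x_j)/2$ with $i<j$. These have norm $\frac12$ and form three orthogonal pairs of opposite vectors. One of them, say $u$, is the projection of at least $432/6=72$ minimal vectors.

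Let $y$ be one of these. The four minimal vectors in $y+\Gamma$ are of the third kind and sum to zero, so one of them, $y'$, projects to $-u$. Then $\alpha:=y-y'\in\Gamma$ has norm 4 and projection $2u$, and $y\in N_2(\alpha)$.

Distinct vectors of norm 4 in $\Gamma$ have scalar product at most 2. So the vectors $\alpha-2u\in U^\perp$ obtained in this way have norm 2 and pairwise nonpositive scalar products. There are at most 24 of them. Each accounts for at most two vectors $y$, and $72\le48$ is absurd.
\end{proof}

\subsection{The case $s=1530$.}

\begin{theorem}\label{1530}
There is no strongly perfect lattice of dimension $15$ with $s=1530$.
\end{theorem}

Suppose $s=1530$, and return to the scaling $m=1$. With $Q:=3N$ we have $\varphi=Q(Q-17)/6$, so $Q$ is integer valued and $Q\equiv0,2\pmod3$. By Lemma \ref{index} the vectors of integral norm form a sublattice of $\Gamma$. Call $v\in\Gamma$ \emph{short} if $0<N(v)<9$, and let $a$ be the number of pairs $\pm v$ of short vectors.

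\begin{lemma}\label{gap}
A short vector $v$ has norm $\frac{17}3$ or $6$. In the first case $N_2(v)$ is empty. In the second case $|N_2(v)|=3$ and $v\in\Lambda$.
\end{lemma}

\begin{proof}
The values $Q=20,21,23$ give $\varphi=10,14,23$, contrary to Lemma \ref{n2}(a). The value $Q=26$ contradicts Lemma \ref{n2}(c), with $k=39$ and $\lambda=2$.

If $Q=24$, then $\varphi=28$, and we have a basis $(e_i)$ as in Lemma \ref{n2}(b). For $\beta\in\Gamma$ the numbers $(\beta,e_i)$ lie all in $\Z$ or all in $\frac12+\Z$. In the second case $N(\beta)=2\sum(\beta,e_i)^2\in\frac12+\Z$, which is impossible. So $e_1\in\Lambda$, although $N(e_1)=\frac12$.

This leaves $Q=17$ and $Q=18$, where $\varphi=0$ and $\varphi=3$. The last claim follows from \eqref{cubic}.
\end{proof}

Lemma \ref{poisson} with $T=9$ and \eqref{Fvalues} now give
\begin{equation}\label{lower}
1+0.01212\,a\ \ge\ 3585/\sqrt d .
\end{equation}
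We shall show that $a$ is too small for this.

A \emph{triangle} is a triple of short vectors with sum zero. It contains 0, 1 or 3 vectors of norm 6. So the scalar products between its members lie in $\{-\frac83,-\frac{17}6,-3\}$, and the mean of the three squared cosines is $\frac14$ or $\frac{217}{867}$.

Call two short vectors $v\ne\pm v'$ \emph{linked} if $v+v'$ or $v-v'$ is short. If they are not linked, then
\begin{equation}\label{unlinked}
|(v,v')|\le\tfrac76 .
\end{equation}
Indeed $2|(v,v')|\le N(v)+N(v')-9$, and $(v,v')$ is an integer if one of the two norms is 6. A \emph{cluster} is a class of the equivalence relation on short vectors generated by linking and by $v\sim-v$.

\begin{lemma}\label{roots}
For each cluster $C$ there are an irreducible simply laced root system $\Phi$ and a linear map $\iota:\R\Phi\to\R^{15}$ which maps $\Phi$ bijectively onto $C$. Two roots which are not proportional have linked images if and only if they are not orthogonal.
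\end{lemma}

\begin{proof}
For $v,v'\in C$ let $\langle v,v'\rangle$ be the integer nearest to $(v,v')/3$. It is $\pm2$ for $v'=\pm v$, it is $\pm1$ for linked vectors, and it is 0 otherwise. The error $|(v,v')-3\langle v,v'\rangle|$ is at most $\frac13$ in the first two cases and at most $\frac76$ in the last.

For a triangle $v_1,v_2,v_3$ we have $\sum_i\langle v_i,v'\rangle=0$. Indeed, either all three terms vanish, or the errors add up to at most $\frac83<3$. So $\langle\ ,\ \rangle$ extends to a symmetric bilinear form on the real vector space with generators $[v]$, $v\in C$, and relations $[-v]=-[v]$ and $[v_1]+[v_2]+[v_3]=0$ for all triangles. The map $\iota:[v]\mapsto v$ is well defined and linear.

The finite spanning set $\Phi:=\{[v]\mid v\in C\}$ is stable under the reflections $[v']\mapsto[v']-\langle v,v'\rangle[v]$. So it is a root system in the sense of \cite[Ch.~VI, \S1]{Bourbaki}. It is simply laced because its Cartan integers are symmetric, and it is irreducible because $C$ is a cluster.
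\end{proof}

We give the roots of $\Phi$ norm 2. An irreducible subsystem of rank $k$ is a spherical 2-design in its span. So the restriction of $\iota$ to this span satisfies
\begin{equation}\label{trace}
\operatorname{tr}(\iota^*\iota)=\tfrac12k\bar N\le3k,
\end{equation}
where $\bar N$ is the mean norm of the images of the roots of the subsystem.

\begin{lemma}\label{A7}
No cluster contains a subsystem $A_7$. Hence every cluster has type $A_1,\dots,A_6$, $D_4,\dots,D_7$ or $E_6$.
\end{lemma}

\begin{proof}
Suppose otherwise, and restrict $\iota$ to the span of $A_7=\{\epsilon_i-\epsilon_j\}\subset\R^8$. Let $\vartheta$ be the proportion of its roots whose image has norm 6, so that $\bar N=(17+\vartheta)/3$.

The relation $N(\iota(\epsilon_i-\epsilon_j))\in\Z$ partitions $\{1,\dots,8\}$ into blocks $B$. For $c\in\R A_7$ we have
$$N(\iota c)=3\sum_ic_i^2-\frac16\sum_B\Bigl(\sum_{i\in B}c_i\Bigr)^2,$$
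because these two quadratic forms agree on all roots. So $\iota$ is injective and $N(\iota c)\le3N(c)$.

For a minimal vector $x$ of $\Lambda$ put $w(x):=\iota^*x\in A_7^*$ and $n(x):=N(w(x))$. The projection of $x$ to the image of $\iota$ is determined by $w(x)$ and has norm $\rho\ge n(x)/3$. In particular $n(x)\le3$. By (D2), (D22) and \eqref{trace},
$$\sum_{x\in X}n(x)=357\bar N,\qquad
\sum_{x\in X}n(x)^2=6\operatorname{tr}(\iota^*\iota)^2+12\operatorname{tr}\bigl((\iota^*\iota)^2\bigr)\ge\frac{189}2\bar N^2 .$$
Therefore
$$S:=\sum_{x\in X}n(x)\bigl(n(x)-\tfrac78\bigr)\ \ge\ 1264+252\,\vartheta .$$

We now bound $S$ from above. The values of $w(x)$ on roots lie in $\{0,\pm1,\pm2\}$. Let $j(x)$ be the number of roots on which it takes the value 2. By Lemma \ref{gap}, $\sum_{x\in X}j(x)=3\cdot28\,\vartheta$. If $j(x)=1$, then $w(x)$ is a root and contributes $\frac94$ to $S$. If $j(x)\ge2$, it contributes at most $\frac{51}8$. So the $x$ with $j(x)>0$ contribute at most $\frac{51}{16}\cdot84\,\vartheta\le268\,\vartheta$.

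If $j(x)=0$, then $w(x)$ is zero or minuscule. The norms 0 and $\frac78$ contribute nothing. Up to sign, there remain 28, 56 and 35 minuscule weights, of norms $\frac32$, $\frac{15}8$ and $2$. Consider the minimal vectors with one such weight. Their components in the 8-dimensional space orthogonal to the image of $\iota$ have norm $1-\rho$ and scalar products at most $\frac12-\rho\le0$. So there are at most 16 of them, and at most $1/(2\rho-1)$ if $\rho>\frac12$. This gives the bounds 16, 4 and 3 in the three cases. Hence
$$S\le28\cdot16\cdot\tfrac{15}{16}+56\cdot4\cdot\tfrac{15}8+35\cdot3\cdot\tfrac94+268\,\vartheta<1077+268\,\vartheta .$$
Since $\vartheta\le1$, the two bounds are incompatible.
\end{proof}

Put $\varepsilon:=(7/34)^2$. For a cluster $C$ with $n_C$ pairs of vectors and Coxeter number $h_C>2$, put
$$\lambda_C:=1+\frac{217}{867}(2h_C-4)+\frac{n_C-2h_C+3}{289},\qquad\mu_C:=\lambda_C-\frac{2\varepsilon}3n_C .$$
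For a cluster of type $A_1$ put $n_C=\lambda_C:=1$ and $\mu_C:=1+12\varepsilon$.

\begin{lemma}\label{upper}
We have $a\le26.04\max_C\mu_C$. Moreover $\iota$ is injective for each cluster.
\end{lemma}

\begin{proof}
We use the standard fact that, for $n$ lines in $\R^k$, the squared cosines of all $n^2$ ordered pairs add up to at least $n^2/k$.

First consider a cluster $C$ not of type $A_1$. Each of its lines lies in $h_C-2$ triangles, counted up to sign, and is linked to $2h_C-4$ lines. The mean squared cosine of linked lines is at most $\frac{217}{867}$. If $v,v'\in C$ come from orthogonal roots, then by irreducibility there is $u\in C$ such that $u+v$, $u+v'$ and $u+v+v'$ lie in $C$. Then
$$2(v,v')=N(u+v+v')+N(u)-N(u+v)-N(u+v')$$
has absolute value at most $\frac23$, so the squared cosine is at most $\frac1{289}$. Hence the ordered pairs of lines in $C$ contribute at most $n_C\lambda_C$. In particular $C$ spans a space of dimension at least $n_C/\lambda_C$. For each type in Lemma \ref{A7} this number exceeds $\operatorname{rank}(\Phi)-1$, so $\iota$ is injective.

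By \eqref{unlinked}, lines in different clusters have squared cosine at most $\varepsilon$. So the number $a_1$ of clusters of type $A_1$ satisfies $a_1^2/15\le a_1+\varepsilon a_1(a_1-1)$, which gives $a_1\le39$.

Now take a triangle in $C$ and a short vector outside $C$. The three scalar products sum to zero, so by \eqref{unlinked} their squares add up to at most $2(\frac76)^2$. Averaging over triangles, the mean squared cosine between two clusters is at most $\frac23\varepsilon$, unless both have type $A_1$. Altogether
\begin{align*}
\frac{a^2}{15}&\le\sum_Cn_C\lambda_C+\frac{2\varepsilon}3\Bigl(a^2-\sum_Cn_C^2\Bigr)+\frac\varepsilon3a_1(a_1-1)\\
&\le\frac{2\varepsilon}3a^2+\sum_Cn_C\mu_C .
\end{align*}
Since $\sum_Cn_C=a$ and $(\frac1{15}-\frac23\varepsilon)^{-1}<26.04$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1530}]
By \eqref{lower} there are short vectors. Choose a cluster $C$ with $\mu_C$ maximal. Let $K\le\Gamma$ be the lattice spanned by $C$, or by a subsystem $D_6$ if $C$ has type $D_7$. If $K$ has rank $k$, then by \eqref{trace} and the inequality of arithmetic and geometric means, $\det(K)$ is at most $3^k$ times the determinant of the corresponding root lattice.

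The table lists the resulting estimates. The bound for $\sqrt d$ is \eqref{H} in the first row and Lemma \ref{hermite}(b) in the others. The lower bound for $a$ comes from \eqref{lower}, and the upper bound from Lemma \ref{upper}.
$$\begin{array}{|l|c|c|c|c|c|}\hline
\text{type of }C&\det(K)\le&\sqrt d<&a\ge&\mu_C<&a\le\\\hline
A_1,\ A_2,\ A_3&&2201&52&1.84&47\\
A_4&405&2079&60&2.23&58\\
D_4,\ A_5&324,\ 1458&1885&75&2.68&69\\
D_5,\ A_6&972,\ 5103&1617&101&3.47&90\\
D_6,\ D_7,\ E_6&2916&1222&160&5.05&131\\\hline
\end{array}$$
Every row is contradictory.
\end{proof}

Theorems \ref{765}, \ref{1020} and \ref{1530} exclude the three remaining values of $s$. This proves Theorem \ref{main}.

\end{document}
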